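\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cP{\mathcal{P}}
\def\eps{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\newcommand{\defn}[1]{\emph{#1}}

\begin{document}

\title{Polyhedra with convex faces and large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct polyhedra in $\RR^3$, all of whose faces are convex, that need arbitrarily many colors if faces with a common side must be colored differently. Hence no analogue of the Four Color Theorem holds for polyhedra with convex faces and unrestricted genus, even if no three faces are pairwise adjacent. This settles a problem that goes back to work of Barnette and Thomassen. For surfaces with boundary we give examples with $n$ faces that need $\Omega(\log n/\log\log n)$ colors. We also lower the bound for the number of adjacent pairs among $n$ convex faces from $O(n^{9/5})$ to $O(n^{3/2})$, which implies that $O(g^{1/3})$ colors suffice in genus~$g$.
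\end{abstract}
\maketitle

\section{Introduction}

A polyhedron is \defn{$k$-colorable} if its faces can be painted with $k$ colors so that faces with a common side get different colors. Convex polyhedra are $4$-colorable by the Four Color Theorem. On the orientable surface of genus~$g$, the number of colors needed for arbitrary maps is $\lfloor(7+\sqrt{1+48g})/2\rfloor$, as predicted by Heawood and proved by Ringel and Youngs~\cite{RY}. Some of these maps can be built with flat faces. For example, Szilassi's torus has seven pairwise adjacent hexagons~\cite{Szilassi}, and Mizhaev has described a polyhedron of genus~$3$ with eight pairwise adjacent faces~\cite{Mizhaev}.

These examples depend on faces that are not convex. The coloring of polyhedra with convex faces was taken up by Barnette in the 1980s~\cite{Barnette}, and here there are strong local restrictions. Thomassen observed that five convex faces are never pairwise adjacent, whatever the genus~\cite[p.~98]{Thomassen}. Arseneva, Kleist, Klemz, L\"offler, Schulz, Vogtenhuber and Wolff showed that the adjacency graph of the faces contains neither $K_{5,81}$ nor a nonplanar $3$-tree, and deduced that $n$ faces form only $O(n^{9/5})$ adjacent pairs~\cite{AKK}.

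On the other hand, the surfaces of McMullen, Schulz and Wills~\cite{MSW} show that every face can have arbitrarily many neighbors. However, the adjacency graphs obtained in this way are hypercubes, which are bipartite. Whether some fixed number of colors is always enough has remained open, even for surfaces with boundary (see~\cite{Thomassen,AKK}). We know of no earlier example that needs five.

Our main result is that no fixed number is enough (Theorem~\ref{thm:main}). The examples are closed embedded surfaces in which adjacent faces are never coplanar, every vertex has degree~$4$, and no three faces are pairwise adjacent.

One geometric step resembles the \emph{lexicographic liftings} with which Gonska and Padrol constructed neighborly inscribed polytopes~\cite{GP}. They choose the heights of a configuration one at a time, each on a scale of its own. A new point then avoids any obstacles created by the earlier ones (in their case, circumscribed balls), and the result can be lifted again. We do something similar with whole surfaces in place of points. Their projections are forced to cross, and lexicographically chosen heights let them pass over one another (Proposition~\ref{prop:lifting}). The combinatorial scheme is Tutte's construction of triangle-free graphs with large chromatic number~\cite{Descartes}, with homothetic copies of a pattern in place of arbitrary subsets. We take this variant from Davies, who used it for boxes and lines~\cite{Davies}; it also underlies the solution of Ringel's circle problem~\cite{DKKSW}.

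We add two quantitative results. If the surface may have boundary, a simpler lifting realizes every twisted hypercube. This gives surfaces with $n$ faces in which every set of pairwise non-adjacent faces has size $O(n\log\log n/\log n)$ (Theorem~\ref{thm:lower}). In the opposite direction, we prove that $n$ convex faces form only $O(n^{3/2})$ adjacent pairs (Theorem~\ref{thm:upper}). Thus the number of colors needed in genus $g$ is unbounded but $O(g^{1/3})$, well below Heawood's number.

\section{Preliminaries}

A \defn{polygon} is a $2$-dimensional convex polytope, and its \defn{sides} are its $1$-dimensional faces. In particular, two sides are never collinear. Following~\cite{AKK}, a \defn{convex-polyhedral surface} is a finite set of polygons in $\RR^3$, called \defn{faces}, such that two faces meet in a common side, in a common vertex or not at all, and no side belongs to three faces. Two faces are \defn{adjacent} if they have a common side. This defines the \defn{adjacency graph}. If the union of the faces is a connected $2$-manifold without boundary, we speak of a \defn{polyhedron with convex faces}.

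We use coordinates $(x,y,z)$, call the $z$-direction \defn{vertical}, and write $\pi(x,y,z)=(x,y)$. In the $(x,y)$-plane, the words \defn{above} and \defn{below} refer to the coordinate~$y$. For $m\in\ZZ$, let $H_m$ be the plane $z=mx$. Two of these planes meet only in the $y$-axis.

We write $\chi(G)$ for the chromatic number of a graph $G$. A \defn{homothetic copy} of a finite set $T\subset\ZZ$ is a set $aT+b$ with integers $a\geq1$ and $b$. Since $T$ lies in an interval of integers, van der Waerden's theorem can be stated as follows.

\begin{theorem}[{\cite{vdW}}]\label{thm:vdw}
For every finite $T\subset\ZZ$ and every $k$ there is a finite $X\subset\ZZ$ such that every $k$-coloring of $X$ contains a monochromatic homothetic copy of $T$.
\end{theorem}

\section{Open realizations}

The construction is inductive, and every face has to remain available for neighbors that will arrive later. For this reason we keep the faces unbounded until the last step.

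A \defn{sheet} is a set of the form $K+\cone(r,r')$ contained in a non-vertical plane, where $K$ is a nonempty polytope and $r\neq r'$ are vectors with first coordinate~$1$. It is a $2$-dimensional convex polyhedral set with recession cone $\cone(r,r')$, and we again call its $1$-dimensional faces sides. For each sheet there is a constant $M$ such that
\begin{equation}\label{eq:growth}
|y|,|z|\leq M(1+|x|)
\end{equation}
at all its points.

\begin{definition}\label{def:open}
An \defn{open realization} of a graph $G=(V,E)$ is a family of sheets $(P_v)_{v\in V}$ such that, for distinct $u,v\in V$:
\begin{enumerate}[(i)]
\item if $uv\notin E$, then $P_u\cap P_v=\emptyset$;
\item\label{it:contact} if $uv\in E$, then $P_u$ and $P_v$ are not coplanar, $P_u\cap P_v$ is a bounded side of both, and $\pi(P_u)$ and $\pi(P_v)$ lie in opposite closed halfplanes bounded by the line through $\pi(P_u\cap P_v)$.
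\end{enumerate}
The segments in~\ref{it:contact} are the \defn{contacts}.
\end{definition}

Two operations preserve open realizations. The first is to apply an affine map whose linear part is lower triangular with positive diagonal. The second is to replace each sheet by a smaller sheet that still contains all its contacts. With these we can give every sheet one more side, in a plane $H_m$ and at a prescribed place, while keeping the sheet as close to that plane as we wish.

\begin{lemma}\label{lem:steering}
If $G=(V,E)$ has an open realization, then there is an injective map $h:V\to\ZZ$ with the following property. Let $a\geq 1$ and $b$ be integers, put $m_v=ah(v)+b$, and let $t\geq1$ and $\eps>0$. Then $G$ has an open realization $(P_v)$ such that, for every $v\in V$:
\begin{enumerate}[(a)]
\item\label{it:side} $\sigma_v:=P_v\cap H_{m_v}$ is a side of $P_v$ whose endpoints have $x=t\pm\frac14$;
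\item\label{it:thin} $m_v\leq z/x\leq m_v+\eps$ at all points of $P_v$ with $x\geq\frac12$;
\item\label{it:below} $\pi(P_v)$ lies on or below the line through $\pi(\sigma_v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with any open realization $(P_v)$. After subtracting a large multiple of $y$ from $z$, each $P_v$ lies in a plane $z=\alpha_vx+\beta_vy+\gamma_v$ with $\beta_v<0$. Its recession cone then consists of the nonnegative multiples of the vectors
\[
r_v(s)=\Bigl(1,\frac{s-\alpha_v}{\beta_v},s\Bigr),\qquad s\in J_v,
\]
where $J_v$ is an interval of positive length. Pick distinct rational numbers in the interiors of the $J_v$. After multiplying $z$ by a common denominator, they become distinct integers $h(v)$.

Now let $a,b,t,\eps$ be given, and replace $z$ by $az+bx$. We keep the notation for the transformed objects, so that $\beta_v<0$ and $m_v$ is an interior point of $J_v$. Choose $0<\delta\leq\eps/10$ with $[m_v-4\delta,m_v+4\delta]\subset J_v$ for all $v$, and put
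\[
\phi_v(x,y,z)=z-m_vx.
\]
Let $K_v\subset P_v$ be a nonempty polytope that contains the contacts of $P_v$. Apply to everything a homothety with center $(0,0,\delta)$ and small positive ratio. This does not change the recession cones, and it ensures that
\[
|x|\leq\tfrac14\quad\text{and}\quad 0<\phi_v\leq2\delta\quad\text{on }K_v,\text{ for all }v.
\]

Fix $v$ and a point $p\in K_v$, and let $\lambda_\pm=t\pm\frac14-x(p)$. Since $\lambda_\pm\geq\frac12$, we have $0<\phi_v(p)/\lambda_\pm\leq4\delta$. Therefore the two points
\[
q_\pm=p+\lambda_\pm\, r_v\bigl(m_v-\phi_v(p)/\lambda_\pm\bigr)
\]
belong to $P_v$. They satisfy $x(q_\pm)=t\pm\frac14$ and $\phi_v(q_\pm)=0$. Replace $P_v$ by the smaller sheet
\[
\conv(K_v\cup\{q_-,q_+\})+\cone\bigl(r_v(m_v+\delta),r_v(m_v+2\delta)\bigr).
\]

The linear function $\phi_v$ is positive on $K_v$ and on both generators of the cone. Hence it is nonnegative on the new sheet and vanishes there exactly on $[q_-,q_+]$, which is~\ref{it:side}. On the plane of $P_v$ we have $\phi_v=(\alpha_v-m_v)x+\beta_vy+\gamma_v$ with $\beta_v<0$, and so $\phi_v\geq0$ gives~\ref{it:below}. Finally, $\phi_v\leq2\delta(x+2)$ holds on $K_v$ and at $q_\pm$, and $\phi_v\leq2\delta x$ holds on the cone. Thus $\phi_v\leq2\delta(x+2)$ on the whole sheet. For $x\geq\frac12$ this is at most $10\delta x\leq\eps x$, which proves~\ref{it:thin}.
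\end{proof}

\section{The construction}

The construction rests on two propositions. The first attaches many copies of an open realization to a common set of new sheets. The second turns an open realization into a polyhedron.

\begin{definition}\label{def:Gprime}
Let $G=(V,E)$ and $h$ be as in Lemma~\ref{lem:steering}. Let $X\subset\ZZ$ be finite, and let $m^1,\dots,m^N:V\to X$ be maps of the form $ah+b$ with integers $a\geq1$ and~$b$. The graph $G'$ consists of $N$ disjoint copies of $G$ and the independent set $X$, together with an edge from the vertex $v$ of the $j$th copy to $m^j(v)\in X$, for all $j$ and $v$.
\end{definition}

We will put the sheet of $m\in X$ in the plane $H_m$, and squeeze the $j$th copy of $G$ towards the vertical plane over the tangent to $y=x^2$ at $x=j$. The difficulty is that these tangents cross. Two sheets attached to the same $m$ both run along $H_m$, and they must avoid each other over the crossing. This is what the lexicographic choice of heights achieves.

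\begin{proposition}\label{prop:lifting}
If $G$ has an open realization, then so does $G'$.
\end{proposition}

\begin{proof}
\emph{Step 1: the heights.} For a point with $x\geq\frac12$, call the fractional part of $z/x$ its \defn{height}. For $j=1,\dots,N$ in turn, let $\cP^j=(P^j_v)$ be an open realization given by Lemma~\ref{lem:steering} for the map $m^j$, for $t=j$, and for a number $\eps=\eps_j\leq\frac12$ chosen as follows. We denote the sides in~\ref{it:side} by $\sigma^j_v$.

Take $\eps_1=\frac12$, and suppose that $\cP^j$ has been chosen. By \ref{it:side} and~\ref{it:thin}, on the part of $P^j_v$ with $x\geq\frac12$ the height equals $z/x-m^j(v)$, is at most $\eps_j$, and vanishes only on $\sigma^j_v$. The part of $\cP^j$ with $j+\frac38\leq x\leq N+1$ is nonempty, is compact by~\eqref{eq:growth}, and misses all the $\sigma_v^j$. So the height has a positive minimum there. We take $\eps_{j+1}>0$ smaller than this minimum, and hence smaller than~$\eps_j$. Comparing heights, we get:
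\begin{itemize}
\item[($*$)] if $i<j$, then no point of $\cP^i$ with $i+\frac38\leq x\leq N+1$ has the same coordinates $x$ and $z$ as a point of $\cP^j$.
\end{itemize}

\emph{Step 2: the copies.} For a small $\eta>0$, consider the affine maps
\[
\Phi_j(x,y,z)=(x,\;2jx-j^2+\eta y,\;z).
\]
Each $\Phi_j(\cP^j)$ is an open realization of $G$ that still satisfies \ref{it:side}, \ref{it:thin} and~\ref{it:below}. We claim that these realizations are pairwise disjoint.

Let $M>0$ satisfy~\eqref{eq:growth} for all the sheets $P^j_v$, and assume $\eta M\leq\frac1{16(N+1)}$. Suppose that $\Phi_i(x,y,z)=\Phi_j(x,y',z)$ for points of $\cP^i$ and $\cP^j$ with $i<j$, and put $c=(i+j)/2$. Then $2(j-i)(x-c)=\eta(y-y')$, and so
\[
|x-c|\leq\eta M(1+|x|)\leq\eta M(N+1)+\eta M|x-c|\leq\tfrac1{16}+\tfrac12|x-c|.
\]
Hence $|x-c|\leq\frac18$. This gives $i+\frac38\leq x\leq N+1$, contradicting~($*$).

\emph{Step 3: the new sheets.} For $m\in X$, let $S_m\subset H_m$ be the union of the segments $\Phi_j(\sigma^j_v)$ with $m^j(v)=m$. There is at most one such segment for each $j$, because $m^j$ is injective. Define the sheet
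\[
Q_m=\conv\bigl(S_m\cup\{(1,2,m)\}\bigr)+\cone\bigl((1,2N+1,m),(1,2N+2,m)\bigr).
\]
It lies in $H_m\cap\{x\geq\frac34\}$, and so the $Q_m$ are pairwise disjoint. By~\ref{it:thin}, $Q_m$ misses $\Phi_j(P^j_v)$ unless $m=m^j(v)$. If $m=m^j(v)$, then by~\ref{it:side} these two sheets are not coplanar and meet exactly in $\Phi_j(\sigma^j_v)$.

In view of~\ref{it:below}, it remains to check that this segment is a side of $Q_m$, and that $\pi(Q_m)$ lies on or above the line through its projection. This line is the graph of an affine function $\ell$ that tends to $\ell_j(x)=2jx-j^2$ as $\eta\to0$. The projected endpoints of the other segments of $S_m$ tend to points $(x,\ell_i(x))$ with $i\neq j$ and $x=i\pm\frac14$. At these points,
\[
\ell_i(x)-\ell_j(x)=(x-j)^2-(x-i)^2\geq\tfrac9{16}-\tfrac1{16}>0.
\]
Moreover, $\ell_j(1)\leq1<2$, and the slope of $\ell_j$ is less than $2N+1$. For small $\eta$, the function $y-\ell(x)$ is therefore positive on the other segments and at $(1,2,m)$, and it increases along both generators of the cone. So it is nonnegative on $Q_m$ and vanishes there exactly on $\Phi_j(\sigma^j_v)$. There are finitely many conditions on $\eta$, and all of them hold when it is small enough.
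\end{proof}

The requirement that adjacent sheets project to opposite halfplanes is what allows us to close up the surface.

\begin{proposition}\label{prop:closing}
Let $G=(V,E)$ be a connected triangle-free graph with minimum degree at least $2$ that has an open realization. Then there is a polyhedron with convex faces, of genus $|E|-|V|+1$, whose adjacency graph is triangle-free and contains $G$. All its vertices have degree $4$, and no two adjacent faces are coplanar.
\end{proposition}

\begin{proof}
Let $(P_v)$ be an open realization. Its contacts are pairwise disjoint, since three sheets with a common point would give a triangle in $G$. For each $uv\in E$, choose a segment $s_{uv}$ of positive length in $P_u\cap P_v$. Let $F_v\subset P_v$ be the convex hull of the segments chosen on $P_v$. This is a polygon with $2\deg(v)$ sides. The chosen segments alternate with other sides, which we call \defn{free}.

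Consider the prisms $B_v=F_v+[0,\tau](0,0,1)$ for a small $\tau>0$. The prisms of non-adjacent vertices are disjoint, by compactness. If $uv\in E$, then the vertical plane through $s_{uv}$ separates $B_u$ from $B_v$, and they meet exactly in their common facet $s_{uv}+[0,\tau](0,0,1)$. So the prisms form a polytopal complex, and the shared facets are pairwise disjoint.

Our polyhedron consists of the remaining facets. These are the tops and bottoms of the prisms and the vertical \defn{walls} over the free sides. It arises from $|V|$ spheres by removing $2|E|$ disjoint disks and gluing the boundary circles in pairs according to $G$. Hence it is a connected closed surface with Euler characteristic $2|V|-2|E|$. Each vertex lies in two walls and in either two tops or two bottoms. The bottoms $F_v$ have adjacency graph $G$, and so do the tops.

Adjacent walls belong to distinct adjacent prisms. The other neighbors of a wall are the top and the bottom of its own prism, and no top is adjacent to a bottom. Three pairwise adjacent faces would therefore be all tops, all bottoms or all walls, and would give a triangle in $G$.

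Finally, the only adjacent faces that could be coplanar are two walls. Say that they lie over the free sides $[p,p']$ of $F_u$ and $[p,p'']$ of $F_v$, where $p$ is an endpoint of $s_{uv}$. The points $p,p',p''$ lie on three different contacts, and $\pi(p')$ and $\pi(p'')$ are strictly separated by the line through $\pi(s_{uv})$. Given $p'$ and $p''$, at most one position of $p$ makes the walls coplanar. A generic choice of the segments avoids this.
\end{proof}

We can now put the pieces together.

\begin{construction}\label{cons}
To obtain a polyhedron with convex faces that needs at least $k\geq3$ colors:
\begin{enumerate}[label=\arabic*.]
\item Let $G_1$ be a single vertex, realized by any sheet.
\item For $i=1,\dots,k-1$:
\begin{enumerate}[label=(\roman*)]
\item let $h$ be given by Lemma~\ref{lem:steering} for $G_i$, and let $T$ be its image;
\item let $X$ be given by Theorem~\ref{thm:vdw} for $T$ and $i$ colors;
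\item let $G_{i+1}=G_i'$, using all the maps $ah+b$ with image in $X$;
\item realize $G_{i+1}$ by Proposition~\ref{prop:lifting}.
\end{enumerate}
\item Let $G$ be a smallest induced subgraph of $G_k$ with $\chi(G)\geq k$.
\item Apply Proposition~\ref{prop:closing} to $G$.
\end{enumerate}
\end{construction}

\begin{theorem}\label{thm:main}
For every $k$ there is a polyhedron with convex faces in $\RR^3$ that cannot be colored with fewer than $k$ colors. It can be chosen so that all vertices have degree $4$, no two adjacent faces are coplanar, and no three faces are pairwise adjacent.
\end{theorem}

\begin{proof}
We may assume $k\geq3$. We check by induction that $G_i$ is triangle-free and $\chi(G_i)\geq i$. In $G_{i+1}$, the neighbors of a vertex of $X$ lie in different copies of $G_i$, so no triangle is created. Suppose that $G_{i+1}$ has a proper coloring with $i$ colors. By the choice of $X$, one of the maps $m^j$ has a monochromatic image. This color does not appear on the $j$th copy of $G_i$, contradicting $\chi(G_i)\geq i$.

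Hence the graph $G$ of step~3 exists. By minimality it is connected and has minimum degree at least $k-1\geq2$. It is triangle-free and inherits an open realization from $G_k$, so Proposition~\ref{prop:closing} applies.
\end{proof}

\begin{remarks}
Two comments on Construction~\ref{cons}:
\begin{enumerate}[a)]
\item The order of the choices matters. The pattern $T$ is fixed before $X$, each $\eps_j$ is chosen after the previous copies, and the common squeezing factor $\eta$ comes last. Squeezing does not change $x$ or $z$, so it cannot spoil~($*$).
\item The polyhedra are enormous, since each round applies van der Waerden's theorem to a pattern with one point for every sheet built so far.
\end{enumerate}
\end{remarks}

\section{Lower and upper bounds}

\subsection{Surfaces with boundary}
Much smaller examples exist if the surface need not be closed. As in~\cite{GP}, we alternate liftings with arbitrary relabelings.

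A \defn{twisted $0$-cube} is a single vertex. A \defn{twisted $d$-cube} consists of two disjoint twisted $(d-1)$-cubes and any perfect matching between them (cf.~\cite{Dudek}). It is a triangle-free $d$-regular graph with $2^d$ vertices. The next proposition extends the realizability of hypercubes~\cite{MSW,AKK}, where the two halves are mirror images.

\begin{proposition}\label{prop:twisted}
Every twisted cube is the adjacency graph of a convex-polyhedral surface.
\end{proposition}

\begin{proof}
We construct by induction a surface in which non-adjacent faces are disjoint, the projection of every face contains $(0,0)$ in its interior, and all common sides lie in $\{x<0\}$. For $d=0$, take one horizontal triangle.

Suppose that we have such surfaces for the two halves $A$ and $B$, and let $a_1b_1,\dots,a_sb_s$ be the matching. After scaling $x$ and $y$, the projection of every face contains $[-1,1]^2$ and all common sides lie in $\{x<-1\}$. The face $v$ lies in the graph of an affine function $f_v(x,y)$. For a small $\eta>0$, replace $z$ by $\eta z+x$ on $A$ and by $\eta z-x$ on $B$. The planes of $a_i$ and $b_j$ now meet over the line
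\[
L_{ij}:\quad 2x=\eta\,(f_{b_j}-f_{a_i})(x,y),
\]
which tends to the $y$-axis as $\eta\to0$.

Choose disjoint closed intervals $I_1,\dots,I_s\subset(-1,0)$ of positive length, and let $\sigma_i$ be the part of $L_{ii}$ with $y\in I_i$. Choose $\kappa>0$ so small that $\psi=x+\kappa y$ is negative on all the old common sides. Then choose a triangle $\Delta\subset[-1,1]^2$ on which $x<0$ and $\psi>0$. The choices of $I_i$, $\kappa$ and $\Delta$ do not depend on $\eta$.

For $v\in\{a_i,b_i\}$, let $D_v$ be the convex hull of $\Delta$, of $\sigma_i$, and of the projections of the old common sides of $v$. For small $\eta$ it is contained in the projection of the face $v$, and we keep only the part of this face over $D_v$. The old adjacencies are preserved.

The polygons $D_{a_i}$ and $D_{b_i}$ meet $L_{ii}$ exactly in their common side $\sigma_i$, since their other generating points lie strictly on one side of this line. So $a_i$ and $b_i$ become adjacent. As $\eta\to0$, both polygons converge to polygons that meet the $y$-axis exactly in $\{0\}\times I_i$. By compactness, $D_{a_i}\cap D_{b_j}\cap L_{ij}$ is empty for $i\neq j$ and small $\eta$. Hence the faces $a_i$ and $b_j$ are disjoint.

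For small $\eta$, the function $\psi$ is also negative on each $\sigma_i$. Take an interior point $o$ of $\Delta$ as the new origin of the $(x,y)$-plane, and $\psi-\psi(o)$ as the new first coordinate. This restores the induction hypothesis.
\end{proof}

A first moment computation now shows that random matchings need many colors.

\begin{theorem}\label{thm:lower}
For every $d\geq10$ there is a convex-polyhedral surface with $n=2^d$ faces in which every set of pairwise non-adjacent faces has fewer than $2n\ln d/d$ elements. In particular, it needs more than $d/(2\ln d)$ colors.
\end{theorem}

\begin{proof}
Form a twisted cube on $\{0,1\}^d$ as follows. For every binary word $w$ of length less than $d$, match the vertices with prefix $w0$ to those with prefix $w1$, independently and uniformly at random.

Fix a set $S$ of $\alpha n$ vertices. Let $p_w$ be its density among the vertices with prefix~$w$, and let $E_i$ be the average of $p_w^2$ over the words of length $i$. Then $E_i\geq\alpha^2$ and $E_d=\alpha$. If $w$ has length $i$, then its matching has $m=n/2^{i+1}$ edges, and it has no edge inside $S$ with probability at most
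\[
(1-p_{w1})^{mp_{w0}}\leq\exp(-mp_{w0}p_{w1}).
\]
Since $p_{w0}p_{w1}=2p_w^2-\frac12(p_{w0}^2+p_{w1}^2)$, the sum of the quantities $mp_{w0}p_{w1}$ over all $w$ is
\[
\frac n2\sum_{i=0}^{d-1}(2E_i-E_{i+1})=\frac n2\Bigl(E_0-E_d+\sum_{i=0}^{d-1}E_i\Bigr)\geq\frac n2(d\alpha^2-\alpha).
\]
There are at most $(e/\alpha)^{\alpha n}$ choices of $S$. The expected number of independent sets of size $\alpha n$ is therefore at most $\exp\bigl(\alpha n(\frac32-\ln\alpha-\frac{d\alpha}2)\bigr)$.

Take $\alpha n=\lceil2n\ln d/d\rceil$. Then $\ln\alpha+\frac{d\alpha}2\geq\ln(2\ln d)>\frac32$, so the expectation is less than $1$. Some twisted $d$-cube has no independent set of this size, and Proposition~\ref{prop:twisted} realizes it.
\end{proof}

\subsection{The number of adjacent pairs}
For the upper bound we use a theorem of Janzer, Janzer, Methuku and Nagy, which removes a logarithmic factor from a bound of Marcus and Tardos~\cite{MT}. Our application is modeled on the one to tangencies of pseudo-circles in~\cite{MT}.

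\begin{theorem}[{\cite{JJMN}}]\label{thm:reverse}
Let $A_1,\dots,A_n$ be cyclically ordered subsets of a set of $n$ symbols. Suppose that, for all $i\neq j$, the common elements of $A_i$ and $A_j$ appear in opposite cyclic orders in the two. Then $\sum_i|A_i|=O(n^{3/2})$.
\end{theorem}

\begin{theorem}\label{thm:upper}
A convex-polyhedral surface with $n$ faces has $O(n^{3/2})$ adjacent pairs.
\end{theorem}

\begin{proof}
The faces in any one plane have a planar adjacency graph, so at most $3n$ adjacent pairs are coplanar. If two adjacent faces are not coplanar, then each of them meets the plane of the other only in their common side. In particular, it lies in exactly one closed halfspace bounded by that plane.

For each face $F_v$, choose independently and uniformly at random one of the two closed halfspaces bounded by its plane, and call it $U_v$. Say that a non-coplanar adjacent pair $uv$ is \defn{good} if $F_u\subset U_v$ and $F_v\subset U_u$. This has probability $\frac14$, so we can fix a choice for which at least a quarter of these pairs are good. Let $A_v$ list the good neighbors of $v$ in counterclockwise order around $F_v$, as seen from outside $U_v$. It suffices to check the hypothesis of Theorem~\ref{thm:reverse}.

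Let $u\neq v$, and let $w_1,w_2,w_3$ be distinct elements of $A_u\cap A_v$. Let $K$ be the intersection of $U_u,U_v,U_{w_1},U_{w_2},U_{w_3}$ with a cube that contains the surface in its interior. Let $q_i$ be the midpoint of $F_u\cap F_{w_i}$. It lies on no other side of $F_u$, and so it is interior to $U_{w_j}$ for $j\neq i$. It lies on no other side of $F_{w_i}$, and so it is interior to $U_v$. Near $q_i$, the set $K$ therefore coincides with $U_u\cap U_{w_i}$. The same holds with $u$ and $v$ exchanged.

Hence $K$ is a $3$-polytope, the five halfspaces define distinct facets, and the facets of $u$ and $v$ are both adjacent to those of $w_1,w_2,w_3$. This gives a copy of $K_{2,3}$ in the dual graph of $K$, embedded in the sphere $\partial K$. Its three paths leave $u$ and $v$ in opposite cyclic orders. The order at $u$ is determined by the orientation of the triangle $q_1q_2q_3$, so it agrees with the order in $A_u$. The same is true for $v$, which completes the proof.
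\end{proof}

\begin{corollary}\label{cor:genus}
A polyhedron with $n$ convex faces has genus $O(n^{3/2})$. If its genus is $g\geq1$, then it can be colored with $O(g^{1/3})$ colors.
\end{corollary}

\begin{proof}
The edges of the polyhedron correspond to the adjacent pairs, so the first claim follows from Euler's formula. If the adjacency graph has chromatic number $k\geq8$, then it has a subgraph with minimum degree at least $k-1$, say on $m$ vertices. Theorem~\ref{thm:upper}, applied to these $m$ faces, gives $m=\Omega(k^2)$. The subgraph embeds in the surface, so $(k-1)m/2\leq3m+6g$. Thus $12g\geq(k-7)m=\Omega(k^3)$.
\end{proof}

\section{Final observations}

\subsection{Large girth}
Proposition~\ref{prop:lifting} accepts any family of homothetic copies. Pr\"omel and Voigt~\cite{PV} proved that, for $|T|\geq3$ and any $\ell$, Theorem~\ref{thm:vdw} holds with a family of copies whose incidence graph with $X$ has no cycle shorter than $\ell$. Use such families in Construction~\ref{cons}, starting from three disjoint sheets. Each vertex of $X$ has at most one neighbor in each copy of $G_i$. So a cycle of $G_{i+1}$ that meets $X$ gives a closed walk without backtracking in the incidence graph, and this walk is no longer than the cycle. By induction, all the $G_i$ have girth at least $\ell$. The polygons $F_v$ of Proposition~\ref{prop:closing} then form orientable surfaces with boundary whose adjacency graphs have arbitrarily large girth and chromatic number.

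\subsection{Orientability}
The short construction of Proposition~\ref{prop:twisted} cannot replace Construction~\ref{cons}. In it, adjacent faces project to the same side of their common side. An orientation of the surface would thus have to point upwards on one of them and downwards on the other, which is possible only if the adjacency graph is bipartite. Since closed surfaces in $\RR^3$ are orientable, the examples of Theorem~\ref{thm:lower} cannot be completed to polyhedra.

\subsection{Rates of growth}
We have not determined how fast the number of colors grows. For closed surfaces, our lower bound increases extremely slowly with the genus and is far from Corollary~\ref{cor:genus}. For $n$ faces, with boundary allowed, the answer lies between $\Omega(\log n/\log\log n)$ and $O(\sqrt n)$, by Theorems~\ref{thm:lower} and~\ref{thm:upper}. A lower bound that grows faster than $\log n$ would require denser adjacency graphs than the $\Theta(n\log n)$ pairs of~\cite{MSW}. Do such surfaces exist?

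\end{document}
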